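\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\LSQ}{\mathsf{LSQ}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\DD}{\mathbf{D}\,}
\newcommand{\PP}{\mathbf{\Pi}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Decorated square paths]{Decorated square paths, the Delta square conjectures,\\ and a Theta square theorem}
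\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the generalized Delta square conjecture of D'Adderio, Iraci and Vanden Wyngaerd \cite{DIVsquare}, and its valley version, due to Iraci and Vanden Wyngaerd \cite{IVsquare}. On the way we obtain the touching refinement of the extended Delta theorem, conjectured in \cite{DIVtheta}, and a direct proof that the rise and valley sides of the Delta conjecture agree. We also extend the $\dinv$ of Interdonato and Iraci \cite{II} to square paths with both kinds of decorations, and we prove a square analogue of the Theta theorem of \cite{BGLQZ}.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The shuffle theorem of Carlsson and Mellit \cite{CM} expresses $\nabla e_n$ as a sum over labelled Dyck paths. The \emph{Delta conjecture} of Haglund, Remmel and Wilson \cite{HRW} extends it to $\Delta'_{e_{n-k-1}}e_n$, by decorating either $k$ rises or $k$ valleys. In \cite{DV}, D'Adderio and Vanden Wyngaerd proved the decorated $q,t$-Schr\"oder theorem, which is the scalar product of the rise version with $e_ah_b$, and they related the case of one decoration to square paths.

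For Dyck paths much more is known today. D'Adderio and Mellit \cite{DM} proved a compositional refinement of the rise version, and Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS} proved its extension to $\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n$. Interdonato and Iraci \cite{II} found a $\dinv$ for paths with both decorations. Their \emph{Theta conjecture}, which contains the valley version, has just been proved by Bai, Gu, Lin, Qiu and Zhang \cite{BGLQZ}.

For square paths, Loehr and Warrington \cite{LW} conjectured a formula for $\nabla\omega(p_n)$, which was proved by Sergel \cite{Sergel}. Its decorated analogue is the \emph{generalized Delta square conjecture}, stated in \cite{DIVsquare} for rises and in \cite{IVsquare} for valleys. The known cases of the rise version include the Schr\"oder case \cite{DIVsquare} and the case $k=0$ \cite{DIVtheta}. Two variants are also settled. The ``modified'' valley version follows from \cite{BGLQZ} by the results of \cite{IVsquare,IVpush}, and the fall version of \cite{IPP} was proved by Qiu and Zhang \cite{QZ}. These variants concern a different symmetric function, namely $\Theta_{e_k}\nabla\omega(p_{n-k})$, and smaller sets of paths. As far as we know, the two original conjectures have remained open.

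\medskip

Our main result proves both of them. Let $\LSQ(m,n)^{\ast k,\bullet\ell}$ be the set of square paths with $m$ zero labels, $n$ positive labels, $k$ decorated rises and $\ell$ decorated valleys, and let $\LD(m,n)^{\ast k,\bullet\ell}$ be the subset of Dyck paths. For a set $S$ of paths, put $\DD S:=\sum_{P\in S}q^{\dinv(P)}t^{\area(P)}x^P$. All the definitions are in Sections 1 and 2.

\begin{main}\label{thm:A}
For $m\geq 0$ and $n>k\geq 0$, we have
\begin{align}
\frac{[n-k]_t}{[n]_t}\Delta_{h_m}\Delta_{e_{n-k}}\omega(p_n)&=\DD\LSQ(m,n)^{\ast k,\bullet 0},\label{eq:rise}\\
\frac{[n-k]_q}{[n]_q}\Delta_{h_m}\Delta_{e_{n-k}}\omega(p_n)&=\DD\LSQ(m,n)^{\ast 0,\bullet k}.\label{eq:valley}
\end{align}
\end{main}

For $m=0$ these are two cases of a single formula, which uses a new extension of the $\dinv$ of \cite{II} to square paths.

\begin{main}\label{thm:B}
For $k,\ell\geq0$ and $d:=n-k-\ell\geq1$, we have
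\begin{equation}\label{eq:thetasquare}
\frac{[n-\ell]_q[n-k]_t}{[d]_q[d]_t}\,\Theta_{e_\ell}\Theta_{e_k}\nabla\omega(p_d)=\DD\LSQ(0,n)^{\ast k,\bullet\ell}.
\end{equation}
\end{main}

The passage from Dyck paths to square paths rests on a $q$-analogue of the cycle lemma. A subscript $r$ selects the paths with $r$ touches of their lowest diagonal.

\begin{main}\label{thm:C}
If $mk\ell=0$ and $r\geq1$, then
\[
[r]_q\,\DD\LSQ_r(m,n)^{\ast k,\bullet\ell}=[n-\ell]_q\,\DD\LD_r(m,n)^{\ast k,\bullet\ell}.
\]
\end{main}

For $k=0$ this follows from the schedule formulae in \cite{Sergel,HS,IVsquare}, which do not keep track of the rises. We treat decorated rises by encoding two consecutive diagonals as a closed walk in a graph. A comparison of closed walks with different starting points is also the strategy of \cite{QZ}, for undecorated rectangular paths.

To handle the zero labels we need a new result on Dyck paths. It was conjectured in \cite{DIVtheta}, where the case $k=0$ was proved.

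\begin{main}\label{thm:D}
For $m,k\geq0$ and $1\leq r\leq n-k$, we have
\[
\Delta_{h_m}\Theta_{e_k}\nabla E_{n-k,r}=\DD\LD_r(m,n)^{\ast k,\bullet0}.
\]
\end{main}

Summing over $r$ gives the theorem of \cite{BHMPS}. Setting then $m=0$ and pairing with $e_ah_b$ gives the $(\dinv,\area)$ formula of \cite{DV}.

Theorems~\ref{thm:A} and~\ref{thm:D} use only \cite{DM} and published symmetric function identities. The preprint \cite{BGLQZ} is needed only for the case $k\ell\neq0$ of Theorem~\ref{thm:B}.

\medskip

The plan of the article is as follows.

Section~1 lists the symmetric function identities that we use.

Section~2 defines the paths and their statistics.

Section~3 proves Theorem~\ref{thm:C}.

Section~4 proves Theorem~\ref{thm:D}, and compares rises and valleys on Dyck paths.

Sections~5 and~6 prove Theorems~\ref{thm:B} and~\ref{thm:A}.

Section~7 shows that the obvious common generalization of these two theorems is false, and it raises some questions.

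\section{Symmetric functions}

\subsection{Notation}
We follow \cite{Haglund}. Let $\Lambda$ be the algebra of symmetric functions over $\mathbb Q(q,t)$, with Hall scalar product $\langle\,,\rangle$. Set $M:=(1-q)(1-t)$ and $f^*:=f[X/M]$. For a nonempty partition $\mu$, let $B_\mu$ be the sum of the monomials $q^{i-1}t^{j-1}$ over the cells $(i,j)$ of $\mu$, and let $\Pi_\mu$ be the product of the $1-q^{i-1}t^{j-1}$ over the cells other than $(1,1)$. On the modified Macdonald polynomials we set
\[
\Delta_f\widetilde H_\mu:=f[B_\mu]\widetilde H_\mu,\qquad
\Delta'_f\widetilde H_\mu:=f[B_\mu-1]\widetilde H_\mu,\qquad
\PP\widetilde H_\mu:=\Pi_\mu\widetilde H_\mu,
\]
and $\nabla:=\Delta_{e_n}$ in degree $n$. The Theta operators of \cite{DIVtheta} are given by $\Theta_{e_k}F:=\PP(e_k^*\,\PP^{-1}F)$ if $F$ has no constant term, and by $\Theta_{e_k}1:=\delta_{k,0}$.

The star scalar product is defined by $\langle f,g\rangle=\langle f,(\omega g)^*\rangle_*$. The operators $\Delta_f$ and $\PP$ are self-adjoint for it, and multiplication by $e_m^*$ is adjoint to $h_m^\perp$. Recall that $f[X+\xi]=\sum_m\xi^mh_m^\perp f[X]$ for a variable $\xi$.

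\subsection{$q$-notation}
We write $[n]_q:=(1-q^n)/(1-q)$ and $(z;q)_n:=\prod_{i=0}^{n-1}(1-q^iz)$. For a vector $\alpha$, the symbols $|\alpha|$, $\alpha_{<i}$, $\alpha_{\geq i}$, etc.\ denote the sum of its entries and the corresponding partial sums. The $q$-multinomial coefficient $\qb{|\alpha|}{\alpha}$ is $0$ if some $\alpha_i$ is negative. We will often use
\begin{equation}\label{eq:qbin}
\sum_jq^{\binom j2}\qb njz^j=(-z;q)_n,\qquad\sum_j\qb{n+j}jz^j=\frac1{(z;q)_{n+1}}\qquad(n\geq0).
\end{equation}

In a word, let $\#(x,y)$ be the number of pairs formed by a letter $x$ and a later letter $y$. Give a word over a totally ordered alphabet the weight $q^{\sum_{x<y}\#(x,y)}$. The words with $\alpha_x$ copies of each $x$ have total weight $\qb{|\alpha|}\alpha$. By removing one letter, we see that those which start with $x$, respectively end with $x$, make up the fractions
\begin{equation}\label{eq:fraction}
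q^{\alpha_{>x}}\frac{[\alpha_x]_q}{[|\alpha|]_q},\qquad\text{respectively}\qquad q^{\alpha_{<x}}\frac{[\alpha_x]_q}{[|\alpha|]_q},
\end{equation}
of this total.

\subsection{Useful identities}
For $n\geq1$ and $k+\ell\leq n$, set
\[
Z_{n,k,\ell}:=\PP(e_k^*e_\ell^*h_{n-k-\ell}^*).
\]
The standard Macdonald expansions (see \cite{Haglund,DIVsquare}) give $\Delta_{e_a}e_n^*=h_a^*e_{n-a}^*$ and $\omega(p_n)=(1-q^n)(1-t^n)\PP e_n^*$. Hence
\begin{align}
\Delta_{e_{n-k}}\omega(p_n)&=(1-q^n)(1-t^n)Z_{n,k,0}=(1-q^n)(1-t^n)Z_{n,0,k},\label{eq:Zdelta}\\
\Theta_{e_\ell}\Theta_{e_k}\nabla\omega(p_d)&=(1-q^d)(1-t^d)Z_{d+k+\ell,k,\ell}.\label{eq:Ztheta}
\end{align}
The functions $E_{d,r}$ are defined by $e_d[X\frac{1-z}{1-q}]=\sum_{r=0}^d\frac{(z;q)_r}{(q;q)_r}E_{d,r}$, and they vanish for other values of the indices. By \cite[(7.86)]{Haglund},
\begin{equation}\label{eq:Haglund}
\nabla E_{d,r}=t^{d-r}(1-q^r)\,\PP\left(h_{d-r}^*\,h_r\left[\frac X{1-q}\right]\right)\qquad(1\leq r\leq d).
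\end{equation}
Since $t/M+1/(1-q)=1/M$, it follows that
\begin{equation}\label{eq:sumE}
\sum_{r=1}^d\frac{\nabla E_{d,r}}{1-q^r}=(1-t^d)\,\PP h_d^*.
\end{equation}

The next identity is \cite[Corollary~9.2]{DR}, in the form given in \cite[Section~3]{DI}.

\begin{theorem}[D'Adderio, Romero]
For $m,n,k,r\geq0$,
\[
h_m^\perp\Theta_{e_k}\nabla E_{n-k,r}=\sum_{p=0}^m\sum_{i=0}^pt^{m-p}q^{\binom i2}\qb{r-p+i}i\qb r{p-i}\Delta_{h_{m-p}}\Theta_{e_{k-i}}\nabla E_{n-m-k+i,\,r-p+i}.
\]
\end{theorem}

Set $F_r:=\sum_{d,k}u^k\Theta_{e_k}\nabla E_{d,r}$, so that $F_0=1$. By \eqref{eq:qbin}, the theorem says that
\begin{equation}\label{eq:DR}
F_r[X+\xi]=\xi^r+\sum_{p=1}^r\qb rp\xi^{r-p}(-u\xi;q)_p\sum_{m\geq0}(t\xi)^m\Delta_{h_m}F_p[X].
\end{equation}

Finally, \cite[Lemma~6.1]{DIVtheta} states that $\langle\Theta_{e_m}f,h_\ell e_{n+m-\ell}\rangle=\langle\Delta_{h_m}f,h_\ell e_{n-\ell}\rangle$ for every $f$ homogeneous of degree $n>\ell$. Taking adjoints for the star scalar product, we get $\PP^{-1}h_m^\perp\PP(e_\ell^*h^*_{n+m-\ell})=\Delta_{h_m}(e_\ell^*h^*_{n-\ell})$, that is,
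\begin{equation}\label{eq:perpZ}
h_m^\perp Z_{n+m,0,\ell}=\Delta_{h_m}Z_{n,0,\ell}.
\end{equation}

\section{Combinatorics of decorated square paths}

\subsection{Basic definitions}
A \emph{square path} of size $n$ goes from $(0,0)$ to $(n,n)$ by unit north and east steps, and it ends with an east step. We call the line $y=x+a$ the \emph{diagonal} $a$. If the $i$-th north step starts on the diagonal $a_i$, then $a_1\cdots a_n$ is the \emph{area word}. Area words are characterized by $a_1\leq0\leq a_n$ and $a_{i+1}\leq a_i+1$. The \emph{shift} is $-\min_ia_i$, and the diagonal $\min_ia_i$ is the \emph{base diagonal}. A \emph{Dyck path} is a square path of shift $0$. An index $i\geq2$ is a \emph{rise} if $a_i>a_{i-1}$.

A \emph{labelling} is a sequence of nonnegative integers $w_i$, one for each north step, such that
\begin{itemize}
\item $w_i>w_{i-1}$ for each rise $i$;
\item $w_1>0$ if $a_1=0$;
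\item some step starting on the base diagonal has a positive label.
\end{itemize}
An index $i\geq2$ is a \emph{contractible valley} if $a_i<a_{i-1}$, or if $a_i=a_{i-1}$ and $w_i>w_{i-1}$. The index $1$ is a contractible valley if $a_1<-1$, or if $a_1=-1$ and $w_1>0$.

An element $P$ of $\LSQ(m,n)^{\ast k,\bullet\ell}$ is a labelled square path of size $m+n$ with $m$ zero labels, in which $k$ rises and $\ell$ contractible valleys are \emph{decorated}. A north step is \emph{plain} if it is not a decorated valley; in particular decorated rises are plain. A \emph{touch} is a plain step with a positive label that starts on the base diagonal. We set $x^P:=\prod_{w_i>0}x_{w_i}$.

Read the path cyclically. The \emph{closing step} of a rise $i$ is the first east step after it that ends on the diagonal $a_i-1$. An excursion above a diagonal starts with two north steps if and only if it ends with two east steps. So this gives a bijection between the rises and the east steps that are cyclically preceded by an east step.

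The closing steps of the decorated rises are called \emph{starred}. As in \cite{II}, a \emph{star valley} is a decorated valley that immediately follows a starred step. The \emph{label} of a starred step is the label of the star valley that follows it,or $\infty$ if there is none.

\subsection{The statistics $\area$ and $\dinv$}
The \emph{area} of a path of shift $s$ is the sum of the $a_i+s$ over the indices $i$ that are not decorated rises.

A north step $j$ \emph{sees} the steps that come before it, with one exception: if $j$ is a star valley and $a_j<0$, then it sees the steps that come after it. Define the following numbers.
\begin{itemize}
\item $\mathsf{pr}(j)$ counts the plain steps $i$ with $a_i=a_j$ and $w_i<w_j$. We require $i<j$, unless $j$ is a star valley.
\item $\mathsf{se}(j)$ counts the plain steps $i$ seen by $j$ with $a_i=a_j+1$ and $w_i>w_j$.
\item $\mathsf{co}(j)$ is $0$ if $j$ is plain. Otherwise it is $1$ plus the number of starred steps seen by $j$ that end on the diagonal $a_j$, have label at least $w_j$, and do not immediately precede~$j$.
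\item $\mathsf{bo}(j)$ is $1$ if $a_j<0$, $w_j>0$ and $j$ is not a star valley, and it is $0$ otherwise.
\end{itemize}
We set
\begin{equation}
\dinv(P):=\sum_j\bigl(\mathsf{pr}(j)+\mathsf{se}(j)-\mathsf{co}(j)+\mathsf{bo}(j)\bigr).
\end{equation}
For example, take the area word $(0,-1,0,0)$ and the labels $(3,1,2,4)$, and decorate the valley $2$ and the rise $3$. Then $2$ is a star valley, the area is $2$, and the dinv is $\mathsf{pr}(4)+\mathsf{se}(2)-\mathsf{co}(2)=2+2-1=3$.

\begin{remark}
If $k\ell=0$ there are no star valleys, and $\mathsf{co}(j)=1$ for each decorated valley. So we recover the $\dinv$ of \cite{DIVsquare,IVsquare}.

On Dyck paths we recover the $\dinv$ of \cite{II}. Indeed $\mathsf{pr}$ counts the inversions of their types (1) and (4), and $\mathsf{se}$ counts those of type (2). Moreover, the starred steps before $j$ ending on the diagonal $a_j$ correspond to the decorated rises $i<j$ with $a_i=a_j+1$. Hence $-\sum_j\mathsf{co}(j)$ is the number of inversions of type (3) minus their two correction terms.
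\end{remark}

\subsection{Known formulae for Dyck paths}

\begin{theorem}\label{thm:known}
For $k,\ell\geq0$ and $1\leq r\leq n-k-\ell$,
\[
\Theta_{e_\ell}\Theta_{e_k}\nabla E_{n-k-\ell,r}=\DD\LD_r(0,n)^{\ast k,\bullet\ell}.
\]
\end{theorem}

The case $\ell=0$ is the main theorem of \cite{DM}, summed over the compositions with $r$ parts. The general case is \cite[Theorem~1.4]{BGLQZ}. We will deduce the case $k=0$ from the case $\ell=0$ in Corollary~\ref{cor:risevalley}.

\section{A cycle lemma}

Until Section~\ref{sec:zeros} all labels of north steps lie in $\{1,\dots,N-1\}$, for an arbitrary fixed $N$, and we write $N$ for the label $\infty$.

\subsection{Layers}
A \emph{placed path} is a pair $(P,s)$, where the integer $s$ is at least the shift of $P$. The diagonal $a$ then has \emph{level} $a+s$. A north step has the level of its starting point, and an east step has the level of its endpoint.

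Reading $P$ from the origin, we record the steps of level $b$ and label $i$ as follows. We write $\sA_i^b$ for a plain step, $\sV_i^b$ for a decorated valley that is not a star valley, and $\sR_i^b$ for a starred step. For $i<N$ this last symbol also accounts for the star valley that follows. Given $s$, the resulting word determines $P$. The definitions show that the words obtained are exactly the nonempty words obeying two rules.
\begin{itemize}
\item[(a)] A symbol of level $b$ and index $i$ may be followed by any symbol of lower level, by any $\sA^b$, by $\sV^b_j$ or $\sA^{b+1}_j$ with $j>i$, and by nothing else.
\item[(b)] The first symbol is an $\sA^s$ or has level less than $s$. The last symbol has level at least~$s$.
\end{itemize}
The \emph{layer} $P^{(b)}$ is the subword formed by the symbols $\sA^b,\sV^b,\sR^b,\sA^{b+1}$, which we rename $\sA,\sV,\sR,\sB$.

Consider the directed graph with vertices $0,1,\dots,N+1$ and edges
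\[
\begin{array}{llll}
\sA_i:N+1\to i+1&(1\leq i<N),\qquad&\sR_i:0\to i+1&(0\leq i\leq N),\\
\sB_i:i\to0&(1\leq i<N),&\sO_i:i\to i+1&(1\leq i\leq N).
\end{array}
\]
A \emph{marked walk} is a walk in which some traversals of the edges $\sO_i$ with $i<N$ are marked. We write $\sV_i$ for a marked traversal, and we omit $\sR_0$ and the unmarked $\sO_i$. The omitted edges form the path $0\to1\to\dots\to N+1$, so a marked closed walk is determined by its word and its base point.

\begin{lemma}\label{lem:layers}
Fix $s$. The map $(P,s)\mapsto(P^{(b)})_{b\geq0}$ is a bijection onto the sequences of marked closed walks, almost all but not all empty, such that
\begin{enumerate}
\item $P^{(b)}$ is based at $N+1$ if $b\geq s$, and at $0$ if $b<s$;
\item the $\sB$'s of $P^{(b)}$ and the $\sA$'s of $P^{(b+1)}$ have the same sequence of indices.
\end{enumerate}
\end{lemma}

\begin{proof}
For the symbols of one layer, rule (a) says that the head of an edge is at most the tail of the next one. So the nonempty words of closed walks based at $N+1$ (respectively at $0$) are the words that obey (a) and start with an $\sA$ (respectively end with a $\sB$).

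Let $b\geq s$ be maximal such that a symbol $\sV^b$, $\sR^b$ or $\sA^{b+1}$ occurs. By the rules, each maximal run of these symbols comes right after an $\sA^b$. The run is followed by an $\sA^b$, by a symbol of lower level, or by the end of the word, and all of these are allowed after any symbol of level at least $b$. So deleting the runs leaves a valid word. The ways to put them back are the marked closed walks based at $N+1$ with the given sequence of $\sA$'s.

Similarly, let $b<s$ be the lowest level that occurs. Each maximal run of symbols of level $b$ comes right before an $\sA^{b+1}$. It is preceded by a symbol of higher level or by the start of the word, and there any symbol of level $b$ and any $\sA^{b+1}$ is allowed. So these runs can be deleted. The ways to put them back are the marked closed walks based at $0$ with the given sequence of $\sB$'s.

Repeating these deletions, we end with an arbitrary nonempty word in the $\sA^s_i$.
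\end{proof}

\subsection{The statistic on a layer}
Let a layer contain $\alpha_i,\beta_i,\rho_i,\delta_i$ copies of $\sA_i,\sB_i,\sR_i,\sV_i$, for $i\geq1$. Put $\alpha_N=\beta_N=0$. The edge $\sR_0$ is then used $\rho_0:=|\beta|-\rho_{\geq1}$ times. Our main tool is the following observation, valid for $1\leq i\leq N$.
\begin{quote}
$(\dagger)$ The edges leaving $\{0,\dots,i\}$ are $\sO_i$ and the $\sR_j$ with $j\geq i$. The edges entering this set are the $\sA_j$ with $j<i$ and the $\sB_j$ with $j>i$. Along a walk, the two kinds alternate.
\end{quote}
In particular the number of traversals of $\sO_i$, marked or not, is
\begin{equation}\label{eq:flow}
f_i:=\alpha_{<i}+\beta_{>i}-\rho_{\geq i}.
\end{equation}

The contribution of a symbol $\sV_i$ of $P^{(b)}$ to the dinv is the number of earlier $\sA_j$ with $j<i$ and $\sB_j$ with $j>i$, minus the number of earlier $\sR_j$ with $j\geq i$, minus $1$ if $b\geq s$. By $(\dagger)$, for both base points this is the number of earlier traversals of $\sO_i$. Hence summing over the markings of a given walk produces the factor
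\begin{equation}\label{eq:Q}
Q:=\prod_{i<N}q^{\binom{\delta_i}2}\qb{f_i}{\delta_i}.
\end{equation}
For the other steps, set
\begin{gather*}
I_\sA:=\sum_{i<j}\#(\sA_i,\sA_j),\qquad I_\sB:=\sum_{i<j}\#(\sB_i,\sB_j),\qquad J:=\sum_{i<j}\#(\sB_j,\sA_i),\\
\varepsilon^+:=\sum_{1\leq i<j}\bigl(\#(\sB_j,\sR_i)-\#(\sR_j,\sR_i)\bigr),\qquad
\varepsilon^-:=\sum_{1\leq i<j}\bigl(\#(\sR_i,\sB_j)-\#(\sR_i,\sR_j)\bigr),\\
\kappa:=\sum_{1\leq i<N}\left(\alpha_{<i}\rho_i-\binom{\rho_i+1}2\right).
\end{gather*}
If $b\geq s$, the plain steps of level $b$ contribute $I_\sA+J$ to the dinv, and the star valleys of level $b$ contribute $\kappa+\varepsilon^+$. If $b<s$, these contributions are $I_\sA+J+|\alpha|$ and $\kappa+\varepsilon^-$.

Accordingly, for given $\alpha,\beta,\rho,\delta$ we define
\[
U^+:=Q\sum q^{I_\sB+J+\kappa+\varepsilon^+},\qquad U^-:=Q\sum q^{I_\sA+J+\kappa+\varepsilon^-}.
\]
Both sums are over unmarked closed walks with the given multiplicities. In $U^+$ the walks are based at $N+1$ and have a prescribed sequence of $\sA$'s. In $U^-$ they are based at $0$ and have a prescribed sequence of $\sB$'s.

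\subsection{A key identity}

\begin{proposition}\label{prop:key}
The sums $U^+$ and $U^-$ do not depend on the order of the prescribed sequences. If $\alpha\neq0$ and $\beta\neq0$, then
\begin{equation}\label{eq:key}
\frac1{[|\alpha|]_q}\qb{|\alpha|}\alpha U^+=\frac1{[|\beta|]_q}\qb{|\beta|}\beta U^-.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\rho_0$ and all the $f_i$ are nonnegative, since otherwise there are no walks. We use the bijection behind the BEST theorem of de Bruijn, van Aardenne-Ehrenfest, Smith and Tutte (see the proof of \cite[Theorem~5.6.2]{Stanley}). The \emph{exit word} of a vertex lists, in order, the edges by which a walk leaves it. A closed walk with a given base point is determined by its exit words. A family of exit words with the right multiplicities comes from a walk if and only if, starting at any other vertex with a nonempty word and following last letters, one reaches the base point. By reversing the walk, the same holds for \emph{entry words} and first letters.

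Set
\begin{equation}\label{eq:gamma}
\gamma:=\kappa+\sum_{i\geq1}\binom{\rho_i+1}2=\binom{\rho_N+1}2+\sum_{1\leq i<N}\alpha_{<i}\rho_i.
\end{equation}

\emph{Walks based at $N+1$.} After an edge $\sB_j$, the walk goes from $0$ to $N+1$. Applying $(\dagger)$ to this part of the walk, and summing over all the $\sB$'s, we get
\[
I_\sB+J=\sum_j\#(\sB_j,\sO_j)+\sum_{j\leq i}\#(\sB_j,\sR_i)-|\beta|.
\]
After adding $\varepsilon^+$, all the terms $\#(\sB_j,\sR_i)$ with $i\geq1$ appear. The number of $\sB$'s before a given $\sR_i$ is one more than the number of earlier exits from $0$. Therefore
\begin{equation}\label{eq:exit}
I_\sB+J+\kappa+\varepsilon^+=\gamma-|\beta|+\sum_j\#(\sB_j,\sO_j)+\sum_{0\leq i<j}\#(\sR_i,\sR_j).
\end{equation}
This is a sum of statistics of the exit words at $0,\dots,N$. The sequence of $\sA$'s is the exit word at the base point. It is unconstrained and does not occur in \eqref{eq:exit}, so $U^+$ does not depend on its order.

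\emph{Walks based at $0$.} Before an edge $\sA_i$, the walk goes from $0$ to $N+1$. After an edge $\sR_i$, it goes from $i+1$ to $0$. So $(\dagger)$ gives
\begin{align*}
I_\sA+J&=\sum_i\#(\sO_i,\sA_i)+\sum_{i\leq j}\#(\sR_j,\sA_i)-|\alpha|,\\
\varepsilon^-+\sum_{i<j}\#(\sR_j,\sA_i)&=\sum_{i\geq1}\left(\#(\sR_i,\sO_i)+\binom{\rho_i+1}2\right).
\end{align*}
Therefore
\begin{equation}\label{eq:entry}
I_\sA+J+\kappa+\varepsilon^-=\gamma-|\alpha|+\sum_{i=1}^N\bigl(\#(\sR_i,\sO_i)+\#(\sR_i,\sA_i)+\#(\sO_i,\sA_i)\bigr).
\end{equation}
This is a sum of statistics of the entry words at $2,\dots,N+1$. As before, $U^-$ does not depend on the order of the $\sB$'s.

\emph{Comparison.} Let $\alpha,\beta\neq0$, and let $d_j$ be the number of exits from the vertex $j$, so that $d_0=|\beta|$ and $d_{N+1}=|\alpha|$. Let $\mathcal M$ be the product of the $[d_j]_q!$, divided by the $q$-factorials of all the edge multiplicities. This is the total weight of all families of exit words, and also of all families of entry words.

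From any vertex, last exits lead to $0$ or to $N+1$. So the only condition on exit words is that last exits lead from $0$ to $N+1$. This means that for some $i$, necessarily unique, the word at $0$ ends with $\sR_i$ and the word at $j$ ends with $\sO_j$ for $i<j\leq N$. By \eqref{eq:fraction} and \eqref{eq:exit},
\[
\qb{|\alpha|}\alpha U^+=Q\,q^{\gamma-|\beta|}\mathcal M\sum_iq^{|\beta|-\rho_{\geq i}}\frac{[\rho_i]_q}{[d_0]_q}\prod_{j=i+1}^Nq^{\beta_j}\frac{[f_j]_q}{[d_j]_q}.
\]
The sum is over the $0\leq i\leq N$ such that $\rho_i,f_{i+1},\dots,f_N$ are positive.

Likewise, the condition on entry words is that for some $i$ the word at $i+1$ starts with $\sR_i$, and the word at $j+1$ starts with $\sO_j$ for $i<j\leq N$. Put $\alpha_0=f_0=0$, in agreement with \eqref{eq:flow}. By \eqref{eq:fraction} and \eqref{eq:entry},
\[
\qb{|\beta|}\beta U^-=Q\,q^{\gamma-|\alpha|}\mathcal M\sum_iq^{f_i+\alpha_i}\frac{[\rho_i]_q}{[d_{i+1}]_q}\prod_{j=i+1}^Nq^{\alpha_j}\frac{[f_j]_q}{[d_{j+1}]_q},
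\]
with the same range for $i$. In both formulae, the power of $q$ in the $i$-th term is $\gamma+\beta_{>i}-\rho_{\geq i}$. The denominators differ only in that $[d_0]_q$ is replaced by $[d_{N+1}]_q$. This proves \eqref{eq:key}.
\end{proof}

A \emph{type} is a sequence $\sigma=(\alpha^b,\rho^b,\delta^b)_{b\geq0}$ of multiplicity vectors, almost all zero, with some $\alpha^b\neq0$. A placed path has type $\sigma$ if its layer $P^{(b)}$ has multiplicities $\alpha^b,\alpha^{b+1},\rho^b,\delta^b$ for all $b$. Let $U_b^\pm$ be the corresponding sums, and let $n_b:=|\alpha^b|$.

\begin{corollary}\label{cor:cycle}
If $n_s>0$, the quantity
\begin{equation}\label{eq:K}
K(\sigma):=\frac1{[n_s]_q}\qb{n_s}{\alpha^s}\prod_{b<s}U_b^-\prod_{b\geq s}U_b^+
\end{equation}
does not depend on $s$. For every $s\geq0$, the sum of $q^{\dinv(P)}$ over the placed paths $(P,s)$ of type $\sigma$ is $q^{n_0+\dots+n_{s-1}}[n_s]_qK(\sigma)$.
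\end{corollary}

\begin{proof}
Every path has a plain step on the diagonal $0$, so there are no paths if $n_s=0$. If $n_s>0$, we choose the sequence of plain steps of level $s$, and then the layers, moving away from level $s$. Lemma~\ref{lem:layers} and Proposition~\ref{prop:key} give the stated sum, with $K(\sigma)$ computed at $s$.

By \eqref{eq:key}, the values of \eqref{eq:K} at $s$ and $s+1$ agree when $n_s,n_{s+1}>0$. Finally, in a path every occupied level other than the lowest contains a rise, and rises are plain. So if $\{s:n_s>0\}$ is not an interval, no path has type $\sigma$, and all the values of \eqref{eq:K} vanish.
\end{proof}

Note that $K(\sigma)$ is unchanged if all levels are raised by one. We put
\[
\wt(\sigma):=\prod_{b\geq0}(ut^{-b-1})^{\rho^b_{\geq1}}\prod_{1\leq i<N}(t^bx_i)^{\alpha_i^b}(vt^bx_i)^{\rho_i^b+\delta_i^b}.
\]
If level $0$ is occupied, a placed path $(P,s)$ of type $\sigma$ has shift $s$, and $\wt(\sigma)=u^kv^\ell t^{\area(P)}x^P$.

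\subsection{Zero labels and the proof of Theorem~\ref{thm:C}}\label{sec:zeros}
If $m>0$, we add $1$ to every label, so that the zero labels become $1$'s. The type of a path is that of the resulting positively labelled path, placed at its shift.

\begin{proposition}\label{prop:cycle}
Let $mk\ell=0$, and let $\sigma$ be the type of some path in $\LSQ_r(m,n)^{\ast k,\bullet\ell}$, where $r\geq0$. The sum of $q^{\dinv(P)}$ over the paths of type $\sigma$ in this set is $[n-\ell]_qK(\sigma)$. The Dyck paths among them contribute $[r]_qK(\sigma)$.
\end{proposition}

\begin{proof}
We will find integers $g_s$, with $g_0=r$ and $\sum_sg_s=n-\ell$, such that the paths of shift $s$ contribute $q^{g_0+\dots+g_{s-1}}[g_s]_qK(\sigma)$. Summing over $s$ then proves the statement. For $m=0$ we take $g_s=n_s$, by Corollary~\ref{cor:cycle}.

Let $m>0$, so that there are no star valleys. Adding $1$ to the labels raises the dinv by the number of zero labels below the diagonal $0$. The placed paths that we obtain are those whose word starts neither with $\sA_1^s$ nor with $\sV_1^{s-1}$. By the proof of Lemma~\ref{lem:layers}, this means that $P^{(s-1)}$ starts neither with $\sB_1$ nor with $\sV_1$. Here $P^{(-1)}$ is understood to consist of $\sB$'s only.

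Consider this layer, with $\beta=\alpha^s\neq0$. Moving an initial $\sB_1$ to the end is a bijection onto the walks whose last $\sB$ is a $\sB_1$. It lowers $I_\sB$ by $\beta_{>1}$ and changes no other contribution. By Proposition~\ref{prop:key} and \eqref{eq:fraction}, the paths whose layer starts with $\sB_1$ make up the fraction $q^{\beta_{>1}}[\beta_1]_q/[n_s]_q$ of the sum in Corollary~\ref{cor:cycle}. Removing them replaces $[n_s]_q$ by $[\beta_{>1}]_q$.

Now suppose that $\delta:=\delta_1^{s-1}>0$. Then $k=0$, the remaining walks start with $\sR_0\sO_1$, and $f_1=\beta_{>1}\geq\delta$. The first traversal of $\sO_1$ must be unmarked. This replaces $q^{\binom\delta2}\qb{f_1}\delta$ by $q^{\binom{\delta+1}2}\qb{f_1-1}\delta$ in \eqref{eq:Q}, so it replaces $[\beta_{>1}]_q$ by $q^\delta[\beta_{>1}-\delta]_q$.

Put $g_s:=\alpha^s_{>1}-\delta_1^{s-1}$, with $\delta_1^{-1}:=0$. The total exponent of $q$ is
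\[
\sum_{b<s}(n_b-\alpha_1^b-\delta_1^b)+\delta_1^{s-1}=g_0+\dots+g_{s-1},
\]
as required. If $n_s=0$, there are no paths and $g_s=0$. Finally, $\sum_sg_s$ is the number of plain positive labels minus the number of decorated zero labels, which is $n-\ell$.
\end{proof}

Summing over the types proves Theorem~\ref{thm:C}.

\section{Rises on Dyck paths}

\subsection{Words and walls}
Consider Dyck paths with labels in $\{1,\dots,L\}$, where $L\geq2$. We encode a north step on the diagonal $a$ with label $w$ by the \emph{letter}
\[
c=L(a+1)+1-w,\qquad\text{of weight}\qquad\xx_c:=t^ax_w.
\]
Thus $\xx_{c+L}=t\xx_c$. Undecorated labelled Dyck paths become the \emph{Dyck words}, that is, the nonempty words $y_1y_2\cdots$ of positive integers with $y_1\leq L$ and $y_{g+1}<y_g+L$. The dinv counts the pairs $g<g'$ with $0<y_g-y_{g'}<L$. We write $\xx^y:=\prod_g\xx_{y_g}$, and we let $\nu(c)$ be the number of letters of $y$ strictly between $c$ and $c+L$.

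A \emph{wall} is a half-integer together with a weight. Given a system of walls, put $\tau(c,c'):=0$ if $c'\geq c+L$. Otherwise let $\tau(c,c')$ be the product of the weights of the walls $p$ with $c<p<c'$. Set $\tau(y):=\prod_g\tau(y_g,y_{g+1})$.

For $i\geq0$, let $\tau_i$ be given by the walls $jL+i+\frac12$, of weight $1+ut^{-j}$, for $j\geq1$. Each rise on the diagonal $j$ contributes $1+ut^{-j}$ to $\tau_0$. Hence $\sum_yq^{\dinv(y)}\xx^y\tau_0(y)$ enumerates the Dyck paths with decorated rises, where $u$ counts the decorations.

\subsection{Moving a wall}

\begin{lemma}\label{lem:wall}
Let $c>L$. Let $\tau^-$ and $\tau^+$ be given by two systems that differ only in one wall, of weight $1+\zeta$, placed at $c-\frac12$ and at $c+\frac12$ respectively. Assume that no other wall lies between $c-L+1$ and $c+L-1$. Then
\[
\sum_yq^{\dinv(y)}\xx^y\tau^-(y)=\frac{(-\zeta\xx_c;q)_{\nu(c-L)}}{(-\zeta\xx_c;q)_{\nu(c)}}\sum_yq^{\dinv(y)}\xx^y\tau^+(y),
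\]
where both sums are over the Dyck words in which every letter other than $c$ has a prescribed multiplicity.
\end{lemma}

\begin{proof}
Fix the word $y_1\cdots y_p$ that remains after deleting the $c$'s, and put $y_{p+1}:=0$. Let $A$ and $B$ be the open intervals $(c-L,c)$ and $(c,c+L)$. For $0\leq g\leq p$, let $\eta_g$ be the number of letters in $B$ among $y_1,\dots,y_g$, plus the number of letters in $A$ among $y_{g+1},\dots,y_p$.

A letter $c$ inserted right after $y_g$ has weight $z_g:=q^{\eta_g}\xx_c$, and no $c$ can precede $y_1$. Up to a common factor, the two sums are therefore $\prod_{g=1}^pT_g^\pm$, where
\[
T_g^\pm:=\tau^\pm(y_g,y_{g+1})+\tau^\pm(y_g,c)\frac{z_g}{1-z_g}\tau^\pm(c,y_{g+1}).
\]
Write $\chi$ for the truth value of a statement. We claim that
\begin{equation}\label{eq:gap}
T_g^-=(1+\zeta z_g)^{\chi(y_g\in A)-\chi(y_{g+1}\in B)}\,T_g^+.
\end{equation}
The first term of $T_g^\pm$ does not depend on the sign. If $y_g\leq c-L$ or $y_{g+1}\geq c+L$, the second term vanishes, and the first one vanishes too unless the exponent in \eqref{eq:gap} is $0$. Four cases remain.
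\begin{itemize}
\item If $y_g\in A$ and $y_{g+1}<c$, then $T_g^-=\frac{1+\zeta z_g}{1-z_g}$ and $T_g^+=\frac1{1-z_g}$.
\item If $y_g>c$ and $y_{g+1}\in B$, these two values are exchanged.
\item If $y_g\in A$ and $y_{g+1}\in B$, both second terms equal $(1+\zeta)\frac{z_g}{1-z_g}$.
\item If $y_g>c$ and $y_{g+1}<c$, both second terms equal $\frac{z_g}{1-z_g}$.
\end{itemize}
This proves \eqref{eq:gap}.

Put $\pi_g:=(-\zeta\xx_c;q)_{\eta_g}$. The ratio $\pi_{g-1}/\pi_g$ is $1+\zeta z_g$ if $y_g\in A$, it is $(1+\zeta z_{g-1})^{-1}$ if $y_g\in B$, and it is $1$ otherwise. As $y_1\notin B$, the factors in \eqref{eq:gap} multiply to $\pi_0/\pi_p$. Finally, $\eta_0=\nu(c-L)$ and $\eta_p=\nu(c)$.
\end{proof}

\begin{proposition}\label{prop:slide}
Let $i\geq1$. Summing over the Dyck words in which every letter smaller than $i+L$ has a prescribed multiplicity, we have
\[
\sum_yq^{\dinv(y)}\xx^y\tau_{i-1}(y)=(-u\xx_i;q)_{\nu(i)}\sum_yq^{\dinv(y)}\xx^y\tau_i(y).
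\]
\end{proposition}

\begin{proof}
Prescribe the multiplicities of all the letters except the $i+jL$ with $j\geq1$. This fixes all the numbers $\nu(i+jL)$ with $j\geq0$, and they vanish for large $j$. Apply Lemma~\ref{lem:wall} to $c=i+jL$ for $j=1,2,\dots$ in turn; in each degree only finitely many walls matter. At every step $\zeta\xx_c=ut^{-j}\xx_{i+jL}=u\xx_i$, so the factors telescope.
\end{proof}

\subsection{Rises and valleys}

\begin{corollary}\label{cor:risevalley}
We have $\DD\LD_r(0,n)^{\ast k,\bullet0}=\DD\LD_r(0,n)^{\ast0,\bullet k}$.
\end{corollary}

\begin{proof}
The numbers $\nu(1),\dots,\nu(i-1)$ involve only letters smaller than $i+L$. So we can apply Proposition~\ref{prop:slide} for $i=1,2,\dots$ in turn. Summing over the Dyck words with exactly $r$ letters in $\{1,\dots,L\}$, we obtain
\[
\sum_yq^{\dinv(y)}\xx^y\tau_0(y)=\sum_yq^{\dinv(y)}\xx^y\prod_{c\geq1}(-u\xx_c;q)_{\nu(c)}.
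\]
In the absence of decorated rises, the number $f_w$ of the layer $b$ is $\nu(c)$, where $c$ is the letter with level $b$ and label $w$, and $\nu$ counts plain steps only. By \eqref{eq:Q} and \eqref{eq:qbin}, the right-hand side enumerates the Dyck paths with decorated valleys and $r$ touches (compare \cite{HS}).
\end{proof}

This equality is also a consequence of \cite{BGLQZ}, whose proof is quite different.

\subsection{Proof of Theorem~\ref{thm:D}}
Trading the largest label for a zero label is an idea of \cite{DIVtheta,IVpush}. Proposition~\ref{prop:slide} makes it work in the presence of decorated rises.

Let $X=x_1+\dots+x_{L-1}$ and $\xi=x_L$, and let $r\geq1$. By the case $\ell=0$ of Theorem~\ref{thm:known}, $F_r[X+\xi]$ is the sum of $q^{\dinv(y)}\xx^y\tau_0(y)$ over the Dyck words with $r$ letters in $\{1,\dots,L\}$.

Suppose that $r-p$ of these letters equal $1$, so that $\nu(1)=p$. The case $p=0$ contributes $\xi^r$. If $p>0$, deleting the $1$'s leaves a Dyck word with the same $\tau_0$. The $1$'s can be put back before any of the $p$ letters in $\{2,\dots,L\}$, or at the end, and they form inversions only with the earlier ones among these letters. This gives the factor $\qb rp\xi^{r-p}$. On the words without $1$'s, Proposition~\ref{prop:slide} replaces $\tau_0$ by $(-u\xi;q)_p\,\tau_1$.

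Now read the letter $L(a+1)+1$ as a step with label $0$ on the diagonal $a$. The Dyck words without $1$'s become the Dyck paths with labels in $\{0,\dots,L-1\}$ and positive first label. The dinv is unchanged, $\nu(1)$ is the number of touches, and the walls of $\tau_1$ separate the new diagonals. A zero label on the diagonal $a$ has weight $t^a\cdot t\xi$. Therefore
\[
F_r[X+\xi]=\xi^r+\sum_{p=1}^r\qb rp\xi^{r-p}(-u\xi;q)_p\sum_{m,n,k}(t\xi)^mu^k\,\DD\LD_p(m,n)^{\ast k,\bullet0}.
\]
Compare this with \eqref{eq:DR}. The two systems have the same triangular matrix, whose diagonal entries $(-u\xi;q)_r$ are invertible. By induction on $r$, the inner sums agree. As $L$ is arbitrary, the theorem follows.\qed

\section{The Theta square theorem}

We return to labels in $\{1,\dots,N-1\}$. Theorems~\ref{thm:C} and~\ref{thm:known} account for the paths with at least one touch. There are also paths whose base diagonal carries only decorated valleys, and we reach them through a cancellation.

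\subsection{A cancellation}
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:elementary}
For $f,a,g\geq0$, the series
\[
\Gamma_{f,a}(z):=\sum_{j,p\geq0}(-1)^pz^{j+p}q^{\binom{g-p}2+ap}\qb{f+j+p}{f,\,j,\,p}\qb{a+j}{g-p}
\]
satisfies $\Gamma_{f,a}(z)=\Gamma_{f,a}(0)/(z;q)_{f+1}$.
\end{lemma}

\begin{proposition}\label{prop:cancel}
For every $\beta$, we have
\[
\sum_{\alpha,\rho,\delta}U^-\,\zeta^{\rho_{\geq1}}\prod_{1\leq i<N}(-1)^{\rho_i+\delta_i}z_i^{\alpha_i+\rho_i+\delta_i}=1,
\]
and the term $\alpha=\rho=\delta=0$ equals $1$.
\end{proposition}

\begin{proof}
For $\beta=0$ the only walk is the empty one, so let $\beta\neq0$. Set
\[
W(\alpha):=\prod_{i=1}^N\qb{f_i+\alpha_i+\rho_i}{f_i,\,\alpha_i,\,\rho_i},
\]
with $f_i$ given by \eqref{eq:flow}. This is the total weight of the entry words at $1,\dots,N+1$; note that $f_1\geq0$ implies $\rho_0\geq0$.

A family of entry words fails to come from a walk exactly when, for some $h$, the word at $h+1$ starts with $\sA_h$ and the word at $j+1$ starts with $\sO_j$ for all $j>h$. Deleting these first letters lowers the weight by the factor $q^{\alpha_{>h}}$. It leaves an arbitrary family for $\alpha-\mathbf e_h$, where $\mathbf e_h$ is the $h$-th unit vector. By \eqref{eq:entry},
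\begin{equation}\label{eq:Uminus}
U^-=Q\,q^{\gamma-|\alpha|}\Bigl(W(\alpha)-\sum_{h=1}^{N-1}q^{\alpha_{>h}}W(\alpha-\mathbf e_h)\Bigr).
\end{equation}

We show that if $z_{i+1}=\dots=z_{N-1}=0$, then the sum does not depend on $z:=z_i$. Fix $\alpha_h,\rho_h,\delta_h$ for $h<i$, and fix $g:=\rho_i+\rho_N$. This determines $a:=\alpha_{<i}$ and $f_1,\dots,f_i$. We may assume $f:=f_i\geq0$. The sum over $\delta_i$ gives $(z;q)_f$.

Write $j=\alpha_i$ and $p=\rho_i$. For $i<h<N$ we have $f_h\geq f_N=a+j-(g-p)$. So the factors of $W(\alpha)$ with index at least $i$ multiply to $\qb{f+j+p}{f,\,j,\,p}\qb{a+j}{g-p}$. By \eqref{eq:gamma}, $\gamma-|\alpha|$ is $\binom{g-p}2+(a-1)p-j$ plus a constant.

Now sum over $j$ and $p$. The first term of \eqref{eq:Uminus} and the term $h=i$ together give a constant multiple of $(1-z/q)\Gamma_{f,a}(z/q)$. A term with $h<i$ vanishes unless $f,a\geq1$, and then it gives a constant multiple of $\Gamma_{f-1,a-1}(z)$. By Lemma~\ref{lem:elementary}, all of these are constant multiples of $1/(z;q)_f$. This cancels the factor $(z;q)_f$, as claimed.

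So we may set all the $z_i$ to $0$. Then $\alpha=\delta=0$, and $f_N=-\rho_N$ forces $\rho=0$. There is a single walk left, of weight $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Let
\[
Y(z):=\sum_\sigma z^{n_0}K(\sigma)\wt(\sigma),
\]
where the sum is over the types in which level $0$ is occupied. Let $Y_{n,k,\ell}$ be the part of degree $n$ of the coefficient of $u^kv^\ell$ in $Y(1)$. By Proposition~\ref{prop:cycle},
\begin{equation}\label{eq:SQY}
\DD\LSQ(0,n)^{\ast k,\bullet\ell}=[n-\ell]_q\,Y_{n,k,\ell}.
\end{equation}

We first compute $Y(-v)$. Suppose that $n_s>0$ for some $s\geq1$. Then \eqref{eq:K} gives $K(\sigma)=U_0^-K(\sigma')$, where $\sigma'$ is obtained by erasing level $0$. By Proposition~\ref{prop:cancel}, with $z_i=-vx_i$ and $\zeta=u/t$, the types with a given $\sigma'$ contribute $0$.

The remaining types have only level $0$. If $i_0$ is their smallest plain label, then
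\[
K(\sigma)=\frac1{[\alpha_{i_0}]_q}\prod_{i_0<i<N}\qb{\alpha_{<i}+\alpha_i-1}{\alpha_i}q^{\binom{\delta_i}2}\qb{\alpha_{<i}}{\delta_i}.
\]
We sum over $(\alpha_i,\delta_i)$, starting from the largest $i$. By \eqref{eq:qbin}, each of these sums equals $1$. Hence
\begin{equation}\label{eq:Yv}
Y(-v)=\sum_{n\geq1}(-v)^n\frac{p_n}{[n]_q}.
\end{equation}

On the algebraic side, put $\mathcal E(z):=\sum_jz^je_j^*$ and $\mathcal H(z):=\sum_jz^jh_j^*=1/\mathcal E(-z)$, and let
\[
G(z):=(1-q)\,\PP\left(\mathcal E(u)\mathcal E(v)\mathcal H(t)\frac{\mathcal H(z)}{\mathcal H(tz)}-1\right).
\]
We have $\mathcal H(z)/\mathcal H(tz)=\sum_rz^rh_r[X/(1-q)]$. So by \eqref{eq:Haglund}, for $r\geq1$ the coefficient of $z^r$ in $G(z)$ is
\[
\frac1{[r]_q}\sum_{d,k,\ell}u^kv^\ell\,\Theta_{e_\ell}\Theta_{e_k}\nabla E_{d,r}.
\]
By Theorem~\ref{thm:known} and Proposition~\ref{prop:cycle}, this is also the coefficient of $z^r$ in $Y(z)$. Thus $G(z)-Y(z)$ does not depend on $z$, and
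\[
Y(1)-Y(-v)=G(1)-G(-v).
\]
At $z=1$ the product inside $G$ is $\mathcal E(u)\mathcal E(v)\mathcal H(1)$, and at $z=-v$ it is $\mathcal E(u)\mathcal E(tv)\mathcal H(t)$. The series \eqref{eq:Yv} has only terms with $\ell=n$. Therefore
\begin{equation}\label{eq:YZ}
Y_{n,k,\ell}=(1-q)(1-t^{n-k})Z_{n,k,\ell}\qquad(\ell<n).
\end{equation}
Together with \eqref{eq:SQY}, this gives
\begin{equation}\label{eq:symmetricform}
\DD\LSQ(0,n)^{\ast k,\bullet\ell}=(1-q^{n-\ell})(1-t^{n-k})\,\PP(e_k^*e_\ell^*h^*_{n-k-\ell}).
\end{equation}
By \eqref{eq:Ztheta}, this is \eqref{eq:thetasquare}.\qed

\begin{remark}\label{rmk:independent}
Formula \eqref{eq:symmetricform} also holds when $k+\ell=n$; for $\ell=n$ both sides vanish. Moreover, the whole argument can be run with $u=0$. It then uses only the case $k=0$ of Theorem~\ref{thm:known}, which follows from \cite{DM} by Corollary~\ref{cor:risevalley}.
\end{remark}

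\section{The generalized Delta square conjectures}

We now prove Theorem~\ref{thm:A}.

\subsection{The rise version}
Without decorated valleys, every path has at least one touch. Using Theorems~\ref{thm:C} and~\ref{thm:D}, and then \eqref{eq:sumE}, we get
\[
\DD\LSQ(m,n)^{\ast k,\bullet0}=\sum_{r=1}^{n-k}\frac{[n]_q}{[r]_q}\Delta_{h_m}\Theta_{e_k}\nabla E_{n-k,r}=(1-q^n)(1-t^{n-k})\Delta_{h_m}Z_{n,k,0}.
\]
By \eqref{eq:Zdelta}, this is \eqref{eq:rise}.\qed

\subsection{The valley version}
Let $\ell<n$. We work with power series in $t$, and with labels in $\{1,\dots,L\}$, where $L=N-1$ and the label $1$ plays the role of zero. Let $\mathcal T$ be the set of all types with $m+n$ north steps, $\ell$ decorated valleys and no decorated rises, and put $v=1$.

Raising all levels by one multiplies $K(\sigma)\wt(\sigma)$ by $t^{m+n}$. So \eqref{eq:YZ} and Remark~\ref{rmk:independent} give
\begin{equation}\label{eq:alltypes}
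\sum_{\sigma\in\mathcal T}K(\sigma)\wt(\sigma)=\frac{Y_{m+n,0,\ell}}{1-t^{m+n}}=(1-q)Z_{m+n,0,\ell}[x_1+X'],
\end{equation}
where $X':=x_2+\dots+x_L$.

We must remove the types with no label greater than $1$ on level $0$. In the notation of Section~4, a type in $\mathcal T$ consists of the multiplicities $\mu_c$ and $\delta_c$ of the plain steps and of the decorated steps with each letter $c\geq1$. The types to be removed are those supported on the letters $c\geq L$.

Let $c_0$ be the smallest plain letter, and apply \eqref{eq:K} at its level. By Proposition~\ref{prop:key}, \eqref{eq:fraction} and \eqref{eq:Q},
\[
K(\sigma)=\frac1{[\mu_{c_0}]_q}\sum_yq^{\dinv(y)}\prod_cq^{\binom{\delta_c}2}\qb{\nu(c)}{\delta_c}.
\]
Here the sum is over the words with multiplicities $\mu$ such that $y_1=c_0$ and $y_{g+1}<y_g+L$, and $\dinv(y)$ counts the pairs $g<g'$ with $0<y_g-y_{g'}<L$. This expression is invariant under translations of the letters.

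Translation by $L-1$ maps $\mathcal T$ bijectively onto the set of types to be removed. It replaces the weights $\xx_1,\dots,\xx_L$ by $\xx_L,\dots,\xx_{2L-1}$, that is, by $x_1,tx_L,\dots,tx_2$. Since \eqref{eq:alltypes} is a symmetric function, the removed types contribute $(1-q)Z_{m+n,0,\ell}[x_1+tX']$.

Take the coefficient of $x_1^m$, which has degree $n$ in $X'$. By Proposition~\ref{prop:cycle} and \eqref{eq:perpZ},
\[
\DD\LSQ(m,n)^{\ast0,\bullet\ell}=(1-q^{n-\ell})(1-t^n)\,h_m^\perp Z_{m+n,0,\ell}=(1-q^{n-\ell})(1-t^n)\,\Delta_{h_m}Z_{n,0,\ell}.
\]
By \eqref{eq:Zdelta}, this is \eqref{eq:valley}.\qed

\section{Open problems}

We have shown that
\begin{equation}\label{eq:all}
\DD\LSQ(m,n)^{\ast k,\bullet\ell}=(1-q^{n-\ell})(1-t^{n-k})\,\Delta_{h_m}Z_{n,k,\ell}
\end{equation}
whenever $mk\ell=0$ and $k+\ell<n$, and also when $m=0$ and $k+\ell=n\geq1$. With these paths, no choice of statistics makes \eqref{eq:all} true in general.

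Indeed, take $m=k=\ell=1$ and $n=2$. The right-hand side is $\Delta_{h_1}e_2=s_2+(1+q+t)s_{11}$, so its coefficient of $x_1x_2$ is $4$ at $q=t=1$. But there are five paths with labels $0,1,2$. Writing the area word, then the labels, then the decorated valley, they are
\begin{gather*}
(0,1,0;\,120;\,3),\qquad(-1,0,0;\,120;\,1),\qquad(-1,-1,0;\,012;\,2),\\
(-1,-1,0;\,102;\,1),\qquad(-1,-1,0;\,201;\,1).
\end{gather*}
We do not know a combinatorial model for $\Delta_{h_m}Z_{n,k,\ell}$ when $mk\ell\neq0$.

The right-hand side of \eqref{eq:all} is invariant under exchanging $(q,k)$ with $(t,\ell)$. So, in the range above, $(\dinv,\area)$ on $\LSQ(m,n)^{\ast k,\bullet\ell}$ is distributed like $(\area,\dinv)$ on $\LSQ(m,n)^{\ast\ell,\bullet k}$. A bijective explanation would be very interesting. A more approachable problem is to turn the proof of Corollary~\ref{cor:risevalley} into an explicit bijection.

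\section*{Appendix: proof of an elementary lemma}

\subsection*{Proof of Lemma~\ref{lem:elementary}}
Put $h=j+p$, so that $\qb{f+j+p}{f,\,j,\,p}=\qb{f+h}h\qb hp$. By \eqref{eq:qbin}, it is enough to show that
\[
\sum_{p=0}^h(-1)^pq^{\binom{g-p}2+ap}\qb hp\qb{a+h-p}{g-p}
\]
does not depend on $h$. Multiply by $\zeta^g$, sum over $g$, and set $y:=-q^a\zeta$. By \eqref{eq:qbin} again, we obtain
\[
\sum_{p=0}^h\qb hpy^p(-\zeta;q)_{a+h-p}=(-\zeta;q)_a\sum_{p=0}^h\qb hpy^p(y;q)_{h-p}.
\]
The last sum equals $1$. To see this, divide it by $(q;q)_h$: the result is the coefficient of $z^h$ in
\[
\frac1{(yz;q)_\infty}\cdot\frac{(yz;q)_\infty}{(z;q)_\infty}=\frac1{(z;q)_\infty},
\]
which is $1/(q;q)_h$.\qed

\end{document}
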